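\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\tilt}{\operatorname{tilt}}
\newcommand{\sttilt}{\operatorname{s\tau\text{-}tilt}}
\newcommand{\TT}{\mathcal{T}}
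\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[$\tau$-tilting modules by sorting $g$-vectors]
{Support $\tau$-tilting modules over the Auslander algebra of
$K[x]/(x^n)$ by sorting $g$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Zhang proved that the support $\tau$-tilting modules over the
Auslander algebra $\Lambda$ of $K[x]/(x^n)$ form a poset anti-isomorphic to
the symmetric group $\Sym_{n+1}$, with mutations corresponding to simple
transpositions. We give a short proof over an arbitrary field. The permutation
attached to a module is the one that sorts the partial sums of its $g$-vector.
To see that this works, one needs only a dimension count for bricks and one
family of thin modules. The description of tilting $\Lambda$-modules by
products of ideals and the comparison with the preprojective algebra of type
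$A_n$ are then obtained as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Support $\tau$-tilting modules \cite{AIR} enlarge the class of tilting modules
so that every indecomposable summand can be exchanged. They are ordered by
inclusion of the torsion classes they generate, and for some algebras the
resulting poset is the weak order on a Weyl group. Mizuno \cite{M1} proved this
for preprojective algebras of Dynkin type, and Iyama and Zhang \cite{IZ} for the
Auslander algebra of a truncated polynomial ring. This paper gives a simpler
proof of the results of \cite{IZ}.

Fix a field $K$ and $n\ge1$. Put $R=K[x]/(x^n)$,
$M=\bigoplus_{i=1}^nK[x]/(x^i)$ and $\Lambda=\End_R(M)$. Let $e_i\in\Lambda$ be
the projection onto the $i$-th summand, $a_i:K[x]/(x^{i+1})\to K[x]/(x^i)$ the
natural surjection, and $b_{i+1}:K[x]/(x^i)\to K[x]/(x^{i+1})$ the
multiplication by $x$. With paths read from left to right, these generators give
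the usual presentation of $\Lambda$:
\[\xymatrix{
1\ar@<2pt>[r]^{a_1}&2\ar@<2pt>[r]^{a_2}\ar@<2pt>[l]^{b_2}&
\cdots\ar@<2pt>[r]^{a_{n-1}}\ar@<2pt>[l]^{b_3}&n\ar@<2pt>[l]^{b_n}}
\qquad a_1b_2=0,\quad a_ib_{i+1}=b_ia_{i-1}\ \ (1<i<n).\]
Multiplication by $x$ is a central nilpotent element of $\Lambda$, again written
$x$, and
\begin{equation}\label{x}
a_ib_{i+1}=xe_i,\qquad b_{i+1}a_i=xe_{i+1}\qquad(1\le i<n).
\end{equation}

Permutations are composed as maps. We write $s_i=(i,i+1)\in\Sym_{n+1}$ and $l$
for the length function, and we view $\Sym_n$ as the stabilizer of $n+1$. In the
\emph{left order}, $w\le w'$ means $l(w')=l(w)+l(w'w^{-1})$.

We write $\sttilt\Lambda\supseteq\tilt\Lambda$ for the basic support
$\tau$-tilting modules and the basic tilting modules, up to isomorphism. Let
$\mu_i$ be the mutation at the summand with number $i$. Summands are numbered by
the following rule: the summand $e_i\Lambda$ of $\Lambda$ has number $i$, and
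under a mutation the new summand takes over the number of the one it replaces,
while the others keep theirs. The main theorem of \cite{IZ} is the following.

\begin{theorem}[Theorem \ref{main}, Corollary \ref{cosets}]\label{A}
The rule above numbers the summands of all support $\tau$-tilting pairs over
$\Lambda$ consistently, and the following hold.
\begin{enumerate}[\rm(1)]
\item The formula $I(s_{i_1}\cdots s_{i_l})=\mu_{i_1}\cdots\mu_{i_l}(\Lambda)$,
for arbitrary words, defines a bijection $I:\Sym_{n+1}\to\sttilt\Lambda$. Hence
$\#\sttilt\Lambda=(n+1)!$.
\item We have $w\le w'$ if and only if $I(w)\ge I(w')$.
\item We have
$\sttilt\Lambda=\bigsqcup_{i=0}^n\mu_{i+1}\cdots\mu_n(\tilt\Lambda)$.
\end{enumerate}
\end{theorem}

We also prove the two theorems that accompany it in \cite{IZ}. The first is
credited there to Tsujioka, and its bijection $\Sym_n\cong\tilt\Lambda$ goes back
to \cite{BHRR}. Put $I_i=\Lambda(1-e_i)\Lambda$.

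\begin{theorem}[Corollary \ref{cosets}, Theorem \ref{ideals}]\label{B}
The map $I$ restricts to an anti-isomorphism of posets $\Sym_n\to\tilt\Lambda$.
For a reduced expression $w=s_{i_1}\cdots s_{i_l}\in\Sym_n$, the ideal
$I_{i_1}\cdots I_{i_l}$ depends only on $w$ and is isomorphic to $I(w)$. Every
product of $I_1,\dots,I_{n-1}$ equals exactly one of these $n!$ ideals.
\end{theorem}

The second concerns the preprojective algebra of type $A_n$. It is
$\Gamma=\Lambda/L$, where the ideal $L$ is generated by $xe_n$.

\begin{theorem}[Theorem \ref{tensor}]\label{C}
The functor $-\otimes_\Lambda\Gamma$ induces an isomorphism of posets
$\sttilt\Lambda\to\sttilt\Gamma$.
\end{theorem}

In \cite{IZ}, Theorem \ref{B} comes first. Its proof uses homological properties
of Auslander algebras, braid relations among the $I_i$ and derived
autoequivalences. Theorem \ref{A} is then reached by computing mutations and
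checking the Coxeter relations case by case. Other approaches to the poset have
appeared since. The quickest uses $\Lambda/(x)=\Gamma/(x)$ and the reduction
theorem of Eisele, Janssens and Raedschelders \cite{EJR}. This moves the problem
to $\Gamma$ or $\Gamma/(x)$, where an equivalent classification must still be
quoted. That classification is proved in \cite{M1} with the tilting ideals of
\cite{BIRS}, in \cite{BCZ} with cover relations and canonical joins of torsion
classes, and in \cite{M2} with arc diagrams and simple-minded collections.
Kase \cite{K} determined all algebras over an algebraically closed field that
have this poset.

Our proof uses none of these results. To a vector $f\in\RR^{n+1}$ one attaches a
torsion class $\TT_f$, defined by linear inequalities. We show directly that
inclusions among the $\TT_f$ are governed by the relative order of the entries of
$f$ (Proposition \ref{compare}). Sorting therefore embeds $\sttilt\Lambda$ in
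$\Sym_{n+1}$, reversing the order, and linear algebra shows that a mutation
changes the permutation by some $s_i$. Since our map goes from modules to
permutations, no braid relation has to be verified and no mutation has to be
computed. The general results we use from $\tau$-tilting theory are those listed
in Proposition \ref{air}.

Several ingredients are known. The classes $\TT_f$ are due to Baumann, Kamnitzer
and Tingley \cite{BKT}, and their relation to $g$-vectors (Lemma \ref{numerical})
is found in \cite{BST,Y,As}. The sequence in Lemma \ref{complex} is
Crawley-Boevey's \cite{CB}. The bricks over $\Gamma$ are described in
\cite{IRRT,DIRRT}, and our use of the central element $x$ follows \cite{EJR}.
The work closest to ours in spirit is that of Thomas \cite{Th}, who showed that
the stability walls of a Dynkin preprojective algebra fill out the reflection
arrangement, and of Asai \cite{As}, who identified the chambers of any algebra
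with its support $\tau$-tilting modules. Thomas starts from the ideals $I_w$ and
the results of \cite{IRRT}, and points out a second route over $\mathbb{C}$
through deformed preprojective algebras. Our contribution is an elementary
argument in type $A$ that yields the classification without this machinery, and
the short deduction of Theorems \ref{B} and \ref{C} from it.

Section 2 collects the tools. Theorem \ref{A} is proved in Section 3. Section 4
deduces Theorem \ref{B} and the explicit form of all support $\tau$-tilting
modules, and Section 5 deduces Theorem \ref{C}.

Modules are finite dimensional right modules, and $D=\Hom_K(-,K)$. The letter $A$
stands for either $\Lambda$ or $\Gamma$. We put $P_i=e_iA$, write $S_i$ for its
top, and set $[j]=\{1,\dots,j\}$.

\section{Preliminaries}

A \emph{torsion class} is a class of modules closed under factor modules and
extensions. Given a torsion class $\TT$, each module $Y$ has a largest submodule
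$tY$ in $\TT$, and $\Hom_A(\TT,Y/tY)=0$. We write $\Fac U$ for the class of
factor modules of finite direct sums of copies of $U$, and $|U|$ for the number
of isomorphism classes of indecomposable summands of $U$.

A \emph{$\tau$-rigid pair} $(U,P)$ consists of a module $U$ and a projective
module $P$ with $\Hom_A(U,\tau U)=0=\Hom_A(P,U)$. If moreover $|U|+|P|=n$, then
the pair and the module $U$ are called \emph{support $\tau$-tilting}. We identify
a basic support $\tau$-tilting module with its basic pair. It thus has $n$
indecomposable summands, each of the form $(Z,0)$ or $(0,P_i)$. We put
$\Fac(U,P)=\Fac U$, and $T\ge T'$ means $\Fac T\supseteq\Fac T'$.

We regard elements of $\RR^{n+1}$ as functions on $[n+1]$. In particular, every
$w\in\Sym_{n+1}$ is an element of $\RR^{n+1}$.

\begin{definition}
For $f\in\RR^{n+1}$ and $Y\in\mod A$, put
\begin{align*}
\theta_f(Y)&=\sum_{i=1}^n\bigl(f(i+1)-f(i)\bigr)\dim Ye_i,\\
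\TT_f&=\{Y\in\mod A\mid\theta_f(Z)>0
\text{ for every nonzero factor module $Z$ of $Y$}\},\\
N(f)&=\{(p,q)\mid1\le p<q\le n+1,\ f(p)<f(q)\}.
\end{align*}
Let $X=(U,P)$ be a $\tau$-rigid pair and $Q_1\to Q_0\to U\to0$ a minimal
projective presentation. The \emph{$g$-vector} $(g_i)$ of $X$ is given by
$[Q_0]-[Q_1]-[P]=\sum_ig_i[P_i]$ in the Grothendieck group of projective
modules. We define $f_X\in\RR^{n+1}$ by $f_X(p)=\sum_{i<p}g_i$.
\end{definition}

Clearly $f_{X\oplus X'}=f_X+f_{X'}$. For a permutation $w$, the set $N(w)$ is the
complement of the set of inversions. The description of the weak order by
inversions \cite[Proposition 3.1.3]{BjB} therefore reads
\begin{equation}\label{weak}
w\le w'\iff N(w)\supseteq N(w').
\end{equation}

The following facts hold for every finite dimensional algebra. They are
\cite[Propositions 1.2, 2.2, 2.4 and Theorems 2.7, 2.18, 5.1]{AIR}. As in
\cite{IZ}, we use them over an arbitrary field; see also \cite{DIJ,As} for this
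setting.

\begin{proposition}\label{air}
Let $X=(U,P)$ be a $\tau$-rigid pair and $T\in\sttilt A$.
\begin{enumerate}[\rm(1)]
\item $\Fac U$ is a torsion class, and it equals $\Fac T'$ for a unique
$T'\in\sttilt A$. A module $Z\in\Fac T$ lies in $\add T$ if and only if
$\Ext^1_A(Z,\Fac T)=0$.
\item For each indecomposable summand of the pair $T$, exactly one element of
$\sttilt A$ other than $T$ contains the remaining $n-1$ summands. It is called
the \emph{mutation} of $T$ at that summand.
\item For every module $Y$, we have
\[\theta_{f_X}(Y)=\dim\Hom_A(U,Y)-\dim\Hom_A(Y,\tau U)-\dim\Hom_A(P,Y).\]
\item The $g$-vectors of the $n$ indecomposable summands of the pair $T$ are
linearly independent.
\item The module $T$ has exactly $|T|$ non-isomorphic composition factors. It is
tilting if and only if it is faithful.
\end{enumerate}
\end{proposition}

\begin{lemma}[\cite{BKT,BST,Y,As}]\label{numerical}
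Each $\TT_f$ is a torsion class. For a $\tau$-rigid pair $X=(U,P)$, not
necessarily basic, we have $\TT_{f_X}=\Fac U$.
\end{lemma}

\begin{proof}
The class $\TT_f$ is closed under factor modules by definition. It is closed
under extensions because $\theta_f$ is additive and a factor module of an
extension is an extension of factor modules.

If $0\ne Y\in\Fac U$, then in Proposition \ref{air}(3) the first term is positive
and the other two vanish. Hence $\Fac U\subseteq\TT_{f_X}$. Conversely, let
$Y\in\TT_{f_X}$, and let $tY$ be its largest submodule in $\Fac U$. Then
$\Hom_A(U,Y/tY)=0$, so $\theta_{f_X}(Y/tY)\le0$. This forces $Y=tY$.
\end{proof}

The next computation is taken from the proof of \cite[Lemma 1]{CB}. On any
$\Lambda$-module, let $\alpha$ and $\beta$ be the operators
$y\mapsto y\sum_ia_i$ and $y\mapsto y\sum_ib_i$. For $\Lambda$-modules $X$ and
$Y$, put $E_r(Y,X)=\bigoplus_i\Hom_K(Ye_i,Xe_{i+r})$ and consider
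\begin{gather}\label{seq}
E_0(Y,X)\xrightarrow{\ d^0\ }E_1(Y,X)\oplus E_{-1}(Y,X)
\xrightarrow{\ d^1\ }E_0(Y,X),\\
d^0(h)=([\alpha,h],[\beta,h]),\qquad d^1(u,v)=[\alpha,v]-[\beta,u],\notag
\end{gather}
where $[\alpha,h]=\alpha h-h\alpha$ and so on.

\begin{lemma}\label{complex}
We have $\Ker d^0=\Hom_\Lambda(Y,X)$ and $\Coker d^1\cong D\Hom_\Lambda(X,Y)$.
If $x$ annihilates $X$ and $Y$, then $d^1d^0=0$.
\end{lemma}

\begin{proof}
The first equality is the definition of a homomorphism. The trace gives a perfect
pairing between $E_r(X,Y)$ and $E_{-r}(Y,X)$, and for $h\in E_0(X,Y)$ we have
\[\tr\bigl(h\,d^1(u,v)\bigr)=\tr([\beta,h]u)-\tr([\alpha,h]v).\]
So $h$ is orthogonal to the image of $d^1$ exactly when it is a homomorphism.
Finally, $d^1d^0(h)=[[\alpha,\beta],h]$, and $\alpha\beta=\beta\alpha=0$ on a
module annihilated by $x$, by \eqref{x}.
\end{proof}

\section{Support $\tau$-tilting modules and the symmetric group}

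In this section we prove Theorem \ref{A}. For $1\le p<q\le n+1$, we say that a
module $Y$ has \emph{type $(p,q)$} if $\dim Ye_i=1$ for $p\le i<q$ and $Ye_i=0$
for all other $i$. In this case $\theta_f(Y)=f(q)-f(p)$. A \emph{brick} is a
module whose endomorphism ring is a division ring.

\begin{lemma}\label{brick}
Every brick $B$ over $A$ has type $(p,q)$ for some $p<q$.
\end{lemma}

\begin{proof}
We view $B$ as a $\Lambda$-module. The element $x$ acts as a nilpotent
endomorphism, hence as zero. Put $m=\dim\End_\Lambda(B)$, $c_i=\dim Be_i$ and
$c_0=c_{n+1}=0$. By Lemma \ref{complex}, the sequence \eqref{seq} for $X=Y=B$ is
a complex, and both of its maps have rank $\sum c_i^2-m$. Its middle term has
dimension $2\sum c_ic_{i+1}$. Therefore
\[2m\ \ge\ 2\sum c_i^2-2\sum c_ic_{i+1}\ =\ \sum_{i=0}^n(c_{i+1}-c_i)^2.\]
Each $Be_i$ is a vector space over $\End_\Lambda(B)$, so $m$ divides every $c_i$.
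At least two of the differences $c_{i+1}-c_i$ are nonzero, so the right-hand side
is at least $2m^2$. Thus $m=1$, and exactly two differences are nonzero, namely
$1$ and then $-1$.
\end{proof}

The whole classification rests on the following comparison.

\begin{proposition}\label{compare}
For $f,g\in\RR^{n+1}$, we have $\TT_f\subseteq\TT_g$ if and only if
$N(f)\subseteq N(g)$.
\end{proposition}

\begin{proof}
Suppose that $\TT_f\not\subseteq\TT_g$, and choose $B\in\TT_f\setminus\TT_g$ of
least dimension. All proper factor modules of $B$ lie in $\TT_g$, so
$\theta_g(B)\le0<\theta_f(B)$. If $B$ had a nonzero non-invertible endomorphism,
then its image and cokernel would be proper factor modules of $B$, and their
extension $B$ would lie in $\TT_g$. So $B$ is a brick. It has a type $(p,q)$ by
Lemma \ref{brick}, and $(p,q)\in N(f)\setminus N(g)$.

Conversely, suppose that $\TT_f\subseteq\TT_g$, and let $(p,q)\in N(f)$. Define
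a module $Y$ of type $(p,q)$ as follows. For $p<k<q$, exactly one of the two
arrows between $k-1$ and $k$ acts as the identity of $K$, namely
\[k-1\to k\ \text{ if }f(k)>f(p),\qquad k-1\leftarrow k\ \text{ if }f(k)\le f(p).\]
All other arrows act as zero. Every $2$-cycle acts as zero, so $Y$ is an
$A$-module.

Let $Z$ be a nonzero factor module of $Y$, and let $\{r,\dots,s-1\}$ be a maximal
interval in its support. No arrow that is nonzero on $Y$ enters the support of
$Z$ from outside, since the kernel of $Y\to Z$ is a submodule. This gives
$f(r)\le f(p)$ if $r>p$, and $f(s)>f(p)$ if $s<q$. The same inequalities hold
when $r=p$ or $s=q$. Hence each such interval contributes $f(s)-f(r)>0$ to
$\theta_f(Z)$. It follows that $Y\in\TT_f\subseteq\TT_g$, and so
$g(q)-g(p)=\theta_g(Y)>0$.
\end{proof}

Given $f\in\RR^{n+1}$, list the elements of $[n+1]$ by increasing value of $f$,
putting the larger element first in case of a tie. Let $w(p)$ be the position of
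$p$ in this list. We say that $w$ \emph{sorts} $f$. Then $fw^{-1}$ is weakly
increasing and $N(w)=N(f)$. By Proposition \ref{compare} and \eqref{weak}, this
$w$ is the only permutation with $\TT_w=\TT_f$.

\begin{theorem}\label{main}
Let $A$ be $\Lambda$ or $\Gamma$.
\begin{enumerate}[\rm(1)]
\item There is an anti-isomorphism of posets $I:\Sym_{n+1}\to\sttilt A$ with
$\Fac I(w)=\TT_w$. Its inverse sends $T$ to the permutation that sorts $f_T$.
\item The indecomposable summands of the pair $I(w)$ can be listed as
$X_1(w),\dots,X_n(w)$ so that $f_{X_j(w)}$ takes exactly two values, the smaller
one precisely on $w^{-1}[j]$. The mutation of $I(w)$ at $X_j(w)$ is $I(s_jw)$.
\item Giving $X_j(w)$ the number $j$ obeys the rule of Section~1, and
$I(s_{i_1}\cdots s_{i_l})=\mu_{i_1}\cdots\mu_{i_l}(A)$ for every word.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $T\in\sttilt A$, let $w_T$ sort $f_T$. Then $\Fac T=\TT_{w_T}$ by Lemma
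\ref{numerical}. By Proposition \ref{compare} and \eqref{weak}, we have $T\ge T'$
if and only if $w_T\le w_{T'}$. In particular $T\mapsto w_T$ is injective, and it
remains to show that it is surjective.

Let $X$ be a summand of $T$. For every integer $c\ge0$ we have
$\Fac(T\oplus X^{\oplus c})=\Fac T$, so $w_T$ also sorts $f_T+cf_X$. Letting
$c\to\infty$, we see that
\begin{equation}\label{monotone}
f_Xw_T^{-1}\text{ is weakly increasing.}
\end{equation}

Now let $T'$ be a mutation of $T$, and put $\sigma=w_Tw_{T'}^{-1}\ne1$. For each
of the $n-1$ common indecomposable summands $X$, put $h_X=f_Xw_T^{-1}$. By
\eqref{monotone} for $T$ and for $T'$, both $h_X$ and its rearrangement
$h_X\sigma$ are weakly increasing, so $h_X\sigma=h_X$. Choose $i$ with
$\sigma(i)>i$. Then $h_X(i)\le h_X(i+1)\le h_X(\sigma(i))=h_X(i)$, whence
\begin{equation}\label{wall}
h_X(i)=h_X(i+1).
\end{equation}
By Proposition \ref{air}(4), the $h_X$ and the constant functions span a
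hyperplane of $\RR^{n+1}$. By \eqref{wall} it is $\{h\mid h(i)=h(i+1)\}$. As
$\sigma\ne1$ fixes it pointwise, we get $\sigma=s_i$, that is, $w_{T'}=s_iw_T$.

The $n$ mutations of $T$ are distinct, so by injectivity their permutations are
exactly $s_1w_T,\dots,s_nw_T$. The image of $T\mapsto w_T$ is thus nonempty and
stable under left multiplication by every $s_i$. Hence it is $\Sym_{n+1}$.

(2) By the proof of (1), the mutations of $I(w)$ are the $I(s_jw)$. Let $X_j(w)$
be the summand of $I(w)$ that is replaced in $I(s_jw)$. It is a summand of
$I(s_iw)$ for all $i\ne j$. So $h=f_{X_j(w)}w^{-1}$ satisfies $h(i)=h(i+1)$ for
all $i\ne j$ by \eqref{wall}. Moreover $h$ is weakly increasing by
\eqref{monotone}, and not constant by Proposition \ref{air}(4). This proves (2).

(3) By (2), the number of a summand $X$ is the number of points at which $f_X$
attains its minimum. It depends only on $X$, and it is $j$ for $X=P_j$. So the
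rule is obeyed, and $\mu_jI(w)=I(s_jw)$. Finally $I(1)=A$, since the identity
permutation has $\theta_1(Y)=\dim Y$.
\end{proof}

From now on $I$ denotes the map for $\Lambda$, and $I_\Gamma$ the map for
$\Gamma$. The next result completes the proof of Theorem \ref{A}.

\begin{corollary}\label{cosets}
For $w\in\Sym_{n+1}$ we have
\[I(w)\in\tilt\Lambda\iff P_n\in\TT_w\iff w\in\Sym_n.\]
Consequently
$\sttilt\Lambda=\bigsqcup_{i=0}^n\mu_{i+1}\cdots\mu_n(\tilt\Lambda)$.
\end{corollary}

\begin{proof}
The left $\Lambda$-module $M\cong\Lambda e_n$ is faithful and projective, so
$P_n=\Hom_R(M,R)\cong DM$ is faithful and injective. A faithful module generates
every injective module, and a module that generates a faithful one is faithful.
So the first equivalence is Proposition \ref{air}(5). Next, $\Fac P_n=\TT_f$ for
$f=f_{P_n}=(0,\dots,0,1)$. By Proposition \ref{compare}, this is contained in
$\TT_w$ if and only if $w(p)<w(n+1)$ for all $p\le n$, that is, $w\in\Sym_n$.
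For the last assertion, apply $I$ to the partition of $\Sym_{n+1}$ into the
cosets $s_{i+1}\cdots s_n\Sym_n=\{w\mid w(n+1)=i+1\}$.
\end{proof}

\begin{example}
For $n=2$ and $A=\Lambda$, the correspondence is as follows.
\[\begin{array}{c|cccccc}
w&1&s_1&s_2&s_2s_1&s_1s_2&s_1s_2s_1\\
w(1)w(2)w(3)&123&213&132&312&231&321\\ \hline
\theta_w(S_1),\theta_w(S_2)&1,1&-1,2&2,-1&-2,1&1,-2&-1,-1\\
I(w)&P_1\oplus P_2&S_2\oplus P_2&P_1\oplus S_1&S_2&S_1&0
\end{array}\]
\end{example}

\section{Tilting modules and products of ideals}

Here $A=\Lambda$. For $w\in\Sym_n$, let $J_w$ be the largest submodule of
$\Lambda$ that lies in $\TT_w$. It is stable under all endomorphisms of
$\Lambda$, so it is a two-sided ideal, and it contains $e_n$ by Corollary
\ref{cosets}. We show that $J_w$ is the tilting module $I(w)$. Torsion submodules
of the regular module play a similar role for preprojective algebras; see for
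instance \cite{L}.

\begin{lemma}\label{end}
If $J$ is an ideal containing $e_n$, then left multiplication is an isomorphism
$\Lambda\to\End_\Lambda(J)$.
\end{lemma}

\begin{proof}
We have $Je_n=\Lambda e_n\cong M$ and $e_n\Lambda e_n=R$. So an endomorphism
$\varphi$ of $J$ restricts to an element of $\End_R(M)=\Lambda$. That is, there
is a unique $\lambda\in\Lambda$ with $\varphi(m)=\lambda m$ for all
$m\in\Lambda e_n$. For $y\in J$ and all such $m$, we get
$\varphi(y)m=\varphi(ym)=\lambda ym$. As $M$ is faithful, $\varphi(y)=\lambda y$.
\end{proof}

\begin{proposition}\label{radical}
For $w\in\Sym_n$ we have $J_w\cong I(w)$.
\end{proposition}

\begin{proof}
Put $Y=\Lambda/J_w$ and let $X\in\TT_w$. Then $Ye_n=0$ and
$\Hom_\Lambda(X,Y)=0$. For an algebra given by a quiver with relations, every
module has a projective resolution whose first three terms are indexed by the
vertices, the arrows and the relations (see \cite{BK}). Here it reads
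\[\bigoplus_{i<n}Ye_i\otimes_KP_i\to\bigoplus_{c:i\to j}Ye_i\otimes_KP_j\to
\bigoplus_{i}Ye_i\otimes_KP_i\to Y\to0.\]
The second map sends $(y\otimes\lambda)_c$ to
$y\otimes c\lambda-yc\otimes\lambda$. On the summand for a relation
$\sum\pm cc'$, the first map sends $y\otimes\lambda$ to
$\sum\pm\bigl((y\otimes c'\lambda)_c+(yc\otimes\lambda)_{c'}\bigr)$.

Since $Ye_n=0$, the first sum may be taken over all $i$. Applying
$\Hom_\Lambda(-,X)$ to the three projective terms then gives \eqref{seq}. By
Lemma \ref{complex} the map $d^1$ is surjective, so
$\Ext^1_\Lambda(J_w,X)\cong\Ext^2_\Lambda(Y,X)=0$. Thus $J_w\in\add I(w)$ by
Proposition \ref{air}(1). By Lemma \ref{end}, the $n$ summands $e_jJ_w$ are
indecomposable and pairwise non-isomorphic. Hence $J_w\cong I(w)$.
\end{proof}

Together with Corollary \ref{cosets} and Proposition \ref{radical}, the following
result gives Theorem \ref{B}.

\begin{theorem}\label{ideals}
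Let $w\in\Sym_n$ and $1\le i<n$.
\begin{enumerate}[\rm(1)]
\item We have $e_jJ_w\cong X_j(w)$ for all $j$.
\item We have $I_iJ_w=J_u$, where $u$ is the longer of $w$ and $s_iw$.
\item We have $J_w=I_{i_1}\cdots I_{i_l}$ for every reduced expression
$w=s_{i_1}\cdots s_{i_l}$. Every product of $I_1,\dots,I_{n-1}$ is $J_v$ for a
unique $v\in\Sym_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) holds for $J_1=\Lambda$. We assume (1) for $w$, and prove (2) for
$w$ as well as (1) for $u$. By induction on the length, this gives (1) and (2).

Put $V=(1-e_i)J_w$. By Proposition \ref{air}(1) and Theorem \ref{main}, we have
$\Fac V=\TT_v$ for some $v\in\Sym_{n+1}$. In fact $v\in\Sym_n$, because
$P_n=e_nJ_w$ is a summand of $V$. The ideal $J_v$ is the sum of the images of all
maps $V\to\Lambda$. These maps land in $J_w$, so by Lemma \ref{end} they are the
left multiplications by elements of $\Lambda$. Hence
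\[J_v=\Lambda(1-e_i)J_w=I_iJ_w.\]
In particular $e_jJ_v=e_jJ_w$ for $j\ne i$, so $V$ is a summand of
$J_v\cong I(v)$. By (1) for $w$, the only two elements of $\sttilt\Lambda$ that
contain $V$ are $I(w)$ and $I(s_iw)$. Thus $v\in\{w,s_iw\}$, and $\TT_v=\Fac V$
is contained in both $\TT_w$ and $\TT_{s_iw}$. So $v=u$. For $j\ne i$ the summand
$e_jJ_u=e_jJ_w$ has number $j$, and therefore $e_iJ_u$ has number $i$.

Assertion (3) follows by applying (2) repeatedly to $J_1=\Lambda$. The uniqueness
holds since $J_v\cong I(v)$.
\end{proof}

We can also read off the explicit form of all support $\tau$-tilting modules
given in \cite{IZ}. We use the following observation, for a module $U$ and an
ideal $H$:
\begin{equation}\label{lift}
\Ext^1_\Lambda(U,UH)=0\ \Longrightarrow\
\End_\Lambda(U)\to\End_\Lambda(U/UH)\text{ is surjective.}
\end{equation}
It holds because $\End_\Lambda(U/UH)=\Hom_\Lambda(U,U/UH)$. Write
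$\overline{Y}=Y/Ye_n\Lambda$.

\begin{corollary}\label{explicit}
Let $v\in\Sym_n$ and $0\le i\le n$. Put $T_0=0$ and $T_j=e_jJ_v$. Then
\[I(s_{i+1}\cdots s_nv)\cong T_1\oplus\dots\oplus T_i\oplus
\overline{T_i}\oplus\dots\oplus\overline{T_{n-1}}.\]
\end{corollary}

\begin{proof}
Put $w=s_{i+1}\cdots s_nv$. The mutations $\mu_n,\dots,\mu_{i+1}$ leave
$T_1,\dots,T_i$ unchanged. Let $j>i$, and let $Z$ be the module part of $X_j(w)$,
which is zero or indecomposable. We show that $Z\cong\overline{T_{j-1}}$.

Put $C=v^{-1}[j-1]$, so that $w^{-1}[j]=C\cup\{n+1\}$. Let $f$ and $g$ be the
indicator functions of $[n]\setminus C$ and $[n+1]\setminus C$. By Theorem
\ref{main}(2) and Lemma \ref{numerical}, we have $\Fac Z=\TT_f$ and
$\Fac T_{j-1}=\TT_g$. Since $\overline\Lambda$ is support $\tau$-tilting,
$\mod\overline\Lambda=\TT_h$ for some $h$. This class contains
$S_1,\dots,S_{n-1}$, so $h(1)<\dots<h(n)$. Hence $N(f)\subseteq N(h)$ and
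$\TT_f\subseteq\mod\overline\Lambda$. As $\theta_f=\theta_g$ on
$\mod\overline\Lambda$, we obtain
\[\Fac Z=\TT_g\cap\mod\overline\Lambda=\Fac\overline{T_{j-1}}.\]
We have $T_{j-1}e_n\Lambda\in\Fac P_n\subseteq\TT_v$, so \eqref{lift} shows that
$\overline{T_{j-1}}$ is zero or indecomposable. Finally, two indecomposable
modules $Z$ and $Z'$ that generate each other are isomorphic. Otherwise every
composite $Z\to Z'\to Z$ lies in $\rad\End_\Lambda(Z)$, so that
$Z=(\rad\End_\Lambda(Z))Z$, against Nakayama's lemma.
\end{proof}

\section{Comparison with the preprojective algebra of type $A_n$}

For $A=\Gamma$, Theorem \ref{main} already gives the description of the poset
$\sttilt\Gamma$ due to Mizuno \cite{M1}. To prove Theorem \ref{C}, it remains to
identify the isomorphism $I_\Gamma I^{-1}$ with the tensor functor.

\begin{theorem}\label{tensor}
For $w\in\Sym_{n+1}$ we have $I(w)\otimes_\Lambda\Gamma\cong I_\Gamma(w)$.
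Moreover $-\otimes_\Lambda\Gamma$ takes each indecomposable summand of the module
$I(w)$ to an indecomposable module.
\end{theorem}

\begin{proof}
Let $U$ be the module $I(w)$, and put $U'=U\otimes_\Lambda\Gamma=U/UL$. The
inequalities that define $\TT_w$ are the same over $\Lambda$ and over $\Gamma$,
so
\[\Fac I_\Gamma(w)=\Fac U\cap\mod\Gamma=\Fac U'.\]
Let $0\to Y\to E\to U'\to0$ be an exact sequence of $\Gamma$-modules with
$Y\in\Fac U'$. Since $\Ext^1_\Lambda(U,Y)=0$, the projection $U\to U'$ lifts to
$E$. The lift vanishes on $UL$, so the sequence splits. Thus
$U'\in\add I_\Gamma(w)$ by Proposition \ref{air}(1). Also
$|I_\Gamma(w)|\le|U|$ by Proposition \ref{air}(5), as $I_\Gamma(w)\in\Fac U$.

Write $U=\bigoplus_jU_j$ with $U_j$ indecomposable. It now suffices to show that
the modules $U_j/U_jL$ are indecomposable and pairwise non-isomorphic. Since $x$
is central, $Ux$ is a factor module of $U$. So
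$\End_\Lambda(U)\to\End_\Lambda(U/Ux)$ is surjective by \eqref{lift}, and its
kernel is nilpotent because $x$ is. Hence the modules $U_j/U_jx$ are
indecomposable and pairwise non-isomorphic. The additive functor $Y\mapsto Y/Yx$
kills no nonzero module, and it sends $U_j/U_jL$ to $U_j/U_jx$ because
$L\subseteq x\Lambda$. So the modules $U_j/U_jL$ have the same two properties.
\end{proof}

\begin{remark}
Exchanging $a_i$ and $b_{i+1}$ defines anti-automorphisms of $\Lambda$ and
$\Gamma$ that fix every $e_i$. So the results above carry over to left modules,
and $\sttilt\Lambda^{\rm op}$ and $\sttilt\Gamma^{\rm op}$ are also
anti-isomorphic to $\Sym_{n+1}$.
\end{remark}

\end{document}
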